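\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Hh}{\mathscr{H}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Energy minimal deformations onto thick annuli]{Energy minimal deformations onto thick annuli: an upper Nitsche phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C65; Secondary 35J92, 49J10, 74B20}

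\begin{abstract}
We consider the $n$-harmonic energy of Sobolev homeomorphisms between two concentric annuli in $\R^n$, when the target has the larger modulus. For $n=2,3$ a minimizing diffeomorphism is known to exist. We prove that existence breaks down in high dimensions. For every such pair of radii and all large $n$ there is no energy minimal diffeomorphism. Outside a set of target radii whose measure tends to zero, there is no energy minimal homeomorphism at all. In the other direction we prove, in every dimension $n\ge4$, that if the domain is wide enough then the radial mapping is the unique minimizer, however thick the target is. For wide domains this settles a problem left open by Iwaniec and Onninen and by Kalaj.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge3$, let $\B$ be the unit ball of $\R^n$ and let $\Sp=\partial\B$, with area $\omega=n|\B|$. Write $A(s,t)=\{x:s<|x|<t\}$. Up to similarities, any two concentric annuli are
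\[
\A=A(r,1),\qquad \A_*=A(r_*,1),\qquad 0<r,r_*<1 .
\]
We are concerned with thick targets, that is, with the case $r_*<r$, or $\Mod\A_*>\Mod\A$. Let $\Hh(r,r_*)$ be the class of homeomorphisms $h\in\W^{1,n}(\A,\R^n)$ of $\A$ onto $\A_*$ which preserve the order of the boundary components. The other order reduces to this one by an inversion of $\A$.

Since the dimension will vary, we normalize the Lebesgue measure and the Hilbert--Schmidt norm $\|\cdot\|$ by $d\mu=dx/|\B|$ and $|Dh|=\|Dh\|/\sqrt n$. The \emph{energy} of $h$ is
\begin{equation}\label{energy}
\E[h]=\int_\A|Dh|^n\,d\mu .
\end{equation}
By Hadamard's inequality the Jacobian satisfies $|J_h|\le|Dh|^n$. Homeomorphisms of class $\W^{1,n}$ satisfy $\int_G|J_h|\,d\mu=\mu(h(G))$ for measurable sets $G$ (see \cite{HK}). So minimizing the energy is the same as minimizing the \emph{defect}
\begin{equation}\label{defect}
\X[h]=\int_\A\big(|Dh|^n-|J_h|\big)\,d\mu=\E[h]-(1-r_*^n).
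\end{equation}
Both quantities are invariant under M\"obius changes of the variable $x$. We denote their infima over $\Hh(r,r_*)$ by $E_n(r,r_*)$ and $X_n(r,r_*)$. The basic questions are whether these infima are attained, and by which mappings.

The problem has an equivalent form in terms of the inner distortion $\mathbb K_I$. Let $f\in\W^{1,n-1}_{\rm loc}$ be a homeomorphism of $\A_*$ onto $\A$ with finite outer distortion and integrable inner distortion. Then $f^{-1}\in\W^{1,n}$ and
\begin{equation}\label{dist}
\int_{\A_*}\mathbb K_I[f,y]\,d\mu(y)=\E[f^{-1}],
\end{equation}
see \cite[Section 1.3]{IO}.

The subject goes back to the conjecture of Nitsche \cite{N} on harmonic homeomorphisms between planar annuli. It was proved by Iwaniec, Kovalev and Onninen \cite{IKO}, and its analogue for the Laplace equation in $\R^n$ was proved recently by Deng, Li, Liu and Ma \cite{DLLM}. Astala, Iwaniec and Martin \cite{AIM} showed that in the plane a minimizing homeomorphism fails to exist exactly when the target is thinner than the Nitsche bound allows. Thickness is never an obstruction there. By a theorem of Iwaniec, Koh, Kovalev and Onninen \cite{IKKO}, two bounded doubly connected planar domains admit an energy minimal diffeomorphism whenever the target has the larger modulus; see \cite{K14} for Riemann surfaces.

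The problem in $\R^n$ is the subject of the memoir \cite{IO} of Iwaniec and Onninen. They solved it for $r_*\ge r$, where the picture is the same as in the plane. For $r_*<r$ they proved that the radial $n$-harmonic diffeomorphism is the minimizer if $n=3$. If $n\ge4$ they proved this under an ``upper Nitsche bound'' $\Mod\A_*\le\mathcal N^\dagger(\Mod\A)$, where $\mathcal N^\dagger$ is finite everywhere. They also found pairs of annuli for which the radial mapping is not minimal. Kalaj \cite{K19} extended these results to radial metrics on the target, and asked how thick the target may be for the radial mapping to remain minimal. Neither work decides whether a minimizing homeomorphism still exists once radial symmetry is lost.

We prove two results. The first (Theorem~\ref{main1}) says that thickness destroys existence, and not only symmetry. Fix $r$. For each $r_*<r$ and all large $n$ there is no energy minimal diffeomorphism. Moreover, the set of those $r_*<r$ for which some homeomorphism is energy minimal has measure tending to zero as $n\to\infty$. Thus the theorem of \cite{IKKO} has no analogue in high dimensions, even for round annuli of almost equal moduli. The second result (Theorem~\ref{main2}) says that for fixed $n$ and small $r$ the upper Nitsche bound can be dropped entirely: the radial mapping is the minimizer for every $r_*\le r$.

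The first result comes from the following observation. A M\"obius automorphism of $\B$ shrinks the hole of $\A$ to the radius $r_*$, but moves it away from the origin. In high dimensions it is much cheaper to slide this hole back to the origin than to shrink the original hole in place. The cost is of the exponential order $r_*^n$, and we show that it exceeds the volume $r_*^n$ of the hole at least by a factor of order $n$. So the least energy \emph{increases} with $r_*$, for most $r_*$. This cannot happen at a radius where the infimum is attained. A different non-attainment result, for mappings of prescribed boundary degree with no injectivity condition, is proved in \cite{MMR}.

\subsection{The $n$-harmonic equation}
A mapping $h\in\W^{1,n}$ is called \emph{$n$-harmonic} if
\begin{equation}\label{nharm}
\Div\big(\|Dh\|^{n-2}Dh\big)=0
\end{equation}
in the sense of distributions. This property is preserved by M\"obius changes of the variable $x$.

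\begin{lemma}\label{EL}
Let $h\in\Hh(r,r_*)$ be locally quasiconformal. Suppose that $h$ minimizes the energy among the locally quasiconformal members of $\Hh(r,r_*)$, or that it is a diffeomorphism which minimizes the energy among the diffeomorphisms in $\Hh(r,r_*)$. Then $h$ is $n$-harmonic.
\end{lemma}

\begin{proof}
For $\zeta\in C_c^\infty(\A_*,\R^n)$ and small $t$, the mapping $({\rm id}+t\zeta)\circ h$ is a competitor. Hence
\[
\int_\A\|Dh\|^{n-2}\langle Dh,D(\zeta\circ h)\rangle\,dx=0 .
\]
Composition with a quasiconformal mapping is bounded for the $L^n$ norm of the gradient. So the identity extends to compactly supported $\zeta\in\W^{1,n}$. Now take $\zeta=\eta\circ h^{-1}$ with $\eta\in C_c^\infty(\A,\R^n)$.
\end{proof}

\section{Radial solutions on wide annuli}

Let $0<r_*\le r$. By \cite[Sections 1.8--1.10]{IO} there is a smooth radial $n$-harmonic mapping
\[
h_\circ(x)=H(|x|)\frac{x}{|x|}=P(|x|)\,x,\qquad |x|\ge r,
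\]
with $H(r)=r_*$, $H(1)=1$ and $\dot H\ge P>0$. It maps $\A$ diffeomorphically onto $\A_*$, and it satisfies the characteristic equation
\begin{equation}\label{char}
(\dot H^2-P^2)\big(\dot H^2+(n-1)P^2\big)^{\frac{n-2}2}=\kappa\,t^{-n}
\end{equation}
with a constant $\kappa\ge0$. Note that $t\dot P=\dot H-P$. We need estimates which are uniform in $r_*$.

\begin{lemma}\label{radial}
There is $C=C(n)$ such that for $0<r_*\le r\le1/C$
\begin{gather}
C^{-1}\le\dot H\le C,\qquad 0\le\dot H-P\le C(r/t)^n\qquad(t\ge r),\label{rad1}\\
\|P-1\|_{C^4[1/4,2]}\le Cr^n,\qquad \X[h_\circ]\le Cr^n.\label{rad2}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{char} gives
\begin{equation}\label{char2}
C^{-1}\kappa t^{-n}\le(\dot H-P)\dot H^{n-1}\le\kappa t^{-n}.
\end{equation}
The function $P$ is nondecreasing and $P(1)=1$. Hence $H(2r)\le2r$, and $\dot H\le2$ at some point of $[r,2r]$. Evaluating \eqref{char2} there gives $\kappa\le Cr^n$.

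Next, \eqref{char2} gives $\dot H-P\le\kappa^{1/n}/t$, that is, $\dot P\le\kappa^{1/n}/t^2$. Therefore $P$ and $\dot H$ are bounded, and $P(t)\ge1-\kappa^{1/n}/t$. If $t\ge2\kappa^{1/n}$, then $\dot H\ge P\ge1/2$. If $t\le2\kappa^{1/n}$, then $\dot H^n\ge C^{-1}2^{-n}$ by \eqref{char2}. Using \eqref{char2} once more we obtain \eqref{rad1}.

In particular $|P-1|+|\dot H-1|\le Cr^n$ on $[1/4,2]$. By the implicit function theorem, on this interval \eqref{char} takes the form $t\dot P=G(P,\kappa t^{-n})$, where $G$ is smooth near $(1,0)$ and $G(P,0)=0$. Differentiation gives the first bound in \eqref{rad2}.

Finally, $|Dh_\circ|^n-J_{h_\circ}$ is a smooth nonnegative function of $(\dot H,P)$ which vanishes for $\dot H=P$. By \eqref{rad1} it is at most $C(r/|x|)^{2n}$, and the second bound follows by integration.
\end{proof}

\section{The main results}

\begin{theorem}\label{main1}
Let $0<r<1$ be fixed.

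a) Let $M_n(r)$ be the set of those $r_*\in(0,r)$ for which the energy attains its infimum in $\Hh(r,r_*)$. Then the outer Lebesgue measure of $M_n(r)$ tends to $0$ as $n\to\infty$.

b) Let $0<r_*<r$. Then
\begin{equation}\label{rate}
\lim_{n\to\infty}X_n(r,r_*)^{1/n}=r_* .
\end{equation}
On the other hand, there is $\theta=\theta(r,r_*)>0$ such that for all large $n$
\begin{equation}\label{gap}
\X[h]\ge(r_*+\theta)^n\quad\text{for every $n$-harmonic }h\in\Hh(r,r_*).
\end{equation}
For all large $n$ the energy has no minimizer among the diffeomorphisms of $\A$ onto $\A_*$, and none among the locally quasiconformal homeomorphisms.
\end{theorem}

\begin{theorem}\label{main2}
For every $n\ge3$ there is $r_n>0$ with the following property. If $r\le r_n$ and $0<r_*\le r$, then
\[
\E[h]\ge\E[h_\circ]\qquad\text{for all }h\in\Hh(r,r_*).
\]
Equality holds exactly for $h=Oh_\circ$ with $O$ an orthogonal matrix.
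\end{theorem}

For $n=3$ Theorem~\ref{main2} is contained in \cite{IO}. The two theorems have the following counterpart for distortion.

\begin{corollary}\label{cor}
Consider the problem of minimizing $\int_{\A_*}\mathbb K_I[f,y]\,dy$ among the homeomorphisms $f:\A_*\to\A$ of class $\W^{1,n-1}_{\rm loc}$ with finite outer distortion. If $r_*\le r\le r_n$, then $h_\circ^{-1}$ is a solution. For fixed $r$, the set of those $r_*<r$ for which a solution exists has outer measure tending to $0$ as $n\to\infty$.
\end{corollary}

\begin{remark}
We comment on the scope of these statements.
\begin{itemize}
\item By Theorem~\ref{main1}~b), for any fixed $r_*<r$ the mapping $h_\circ$ is not minimal when $n$ is large. So $r_n\to0$ necessarily.
\item The proof of Theorem~\ref{main1} uses no compactness argument and its constants can be computed. It does not reach small dimensions, and we do not know whether existence fails already for $n=4$.
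\item Part b) holds for every $r_*<r$, but it does not exclude minimizers which fail to be locally quasiconformal. Part a) excludes all homeomorphisms, at the price of a small exceptional set of radii.
\item For $r>r_n$ we do not determine the exact range of radial minimality.
\end{itemize}
\end{remark}

We need two lemmas. First recall that a M\"obius automorphism of $\B$ maps $B(0,r)$ onto a ball $B(a,\delta)$, where
\[
|a|=\frac{b(1-r^2)}{1-b^2r^2},\qquad\delta=\frac{r(1-b^2)}{1-b^2r^2},
\]
and $b\in[0,1)$ is the modulus of the image of the origin. So every $\delta\in(0,r]$ occurs, and
\begin{equation}\label{mob}
|a|^2=(r-\delta)(r^{-1}-\delta).
\end{equation}
It follows that
\begin{equation}\label{mob2}
|a|\ge r-\delta,\qquad 1-|a|-\delta\ge\frac{(1-\delta)^2-|a|^2}2=\frac{(1-r)^2}{2r}\,\delta .
\end{equation}

The first lemma says that a mapping with small defect is close to a M\"obius transformation. General estimates of this kind are known \cite{FZ}, but we need constants which grow slowly with $n$. We obtain them from the balancing argument of Hersch \cite{He} and the spectral gap on the sphere. This combination was used for Liouville's theorem on the sphere by Luckhaus and Zemas \cite{LZ}.

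\begin{lemma}\label{balance}
Let $r_*^n\le1/2$, $h\in\Hh(r,r_*)$ and $X=\X[h]$. There are a M\"obius automorphism $\varphi$ of $\B$ and a mapping $F\in\W^{1,n}(\B,\R^n)$ with the following properties. Put $D=\varphi^{-1}(B(0,r))=B(a,\delta)$ and $\Omega=\B\setminus\overline D$. Then $F=h\circ\varphi$ in $\Omega$ and $|F|\le r_*$ in $D$. On $\Sp$ we have $F=Ax+F_2$, where $A$ is a matrix and $F_2$ contains only spherical harmonics of degree at least $2$. Moreover, with an absolute constant $C_0$,
\begin{equation}\label{close}
\|A-I\|^2+\int_\B\big(|F-x|^2+\|DF-I\|^2\big)\,d\mu\le C_0n^2X,
\end{equation}
and for every measurable set $G\subset\B$
\begin{equation}\label{sets}
\int_G|DF|^n\,d\mu\le8\mu(G)+6X .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Extension.} The traces of $h$ on the inner and outer spheres have moduli $r_*$ and $1$. Extend $h$ to $A(r^2,r)$ by reflection,
\[
h(x)=r_*^2\frac{h(x^*)}{|h(x^*)|^2},\qquad x^*=\frac{r^2x}{|x|^2},
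\]
and then to $\B$ by the rule $h(r^2x)=r_*^2h(x)$. The traces agree on all the interfaces. The defect on $A(r^2,r)$ equals $\int_\A(r_*/|h|)^{2n}(|Dh|^n-|J_h|)\,d\mu$, which is at most $X$. Hence the total defect is at most $2X/(1-r_*^{2n})\le3X$. The images of the successive annuli are disjoint subsets of $\B$. So the extension belongs to $\W^{1,n}(\B,\R^n)$, and
\begin{equation}\label{total}
\int_\B|Dh|^n\,d\mu\le1+3X .
\end{equation}

\emph{Balancing.} Let $\nu$ be the normalized area measure on $\Sp$. For $p\in\B$ choose a M\"obius automorphism $\varphi_p$ with $\varphi_p(0)=p$, and put
\[
\Pi(p)=\int_\Sp h\circ\varphi_p\,d\nu=\int_\Sp h(\xi)\Big(\frac{1-|p|^2}{|\xi-p|^2}\Big)^{n-1}d\nu(\xi).
\]
This function is continuous in $\B$. Let $|p|\to1$. The energy of $h\circ\varphi_p$ on $\B$ is constant, while its energy on each ball $B(0,t)$, $t<1$, tends to $0$. Since $n>2$, H\"older's inequality shows that $D(h\circ\varphi_p)\to0$ in $L^2(\B)$. So $\Pi(p)$ differs by $o(1)$ from the mean of $h\circ\varphi_p$ over $B(0,1/2)$.

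For $|p|$ near $1$ the mapping $h\circ\varphi_p$ is a homeomorphism on $B(0,3/4)$. Its oscillation on $B(0,1/2)$ is therefore bounded by a constant times the $L^n$ norm of its gradient on $B(0,3/4)$ (see \cite{HK}). We conclude that $\Pi(p)-h(p)\to0$ as $|p|\to1$. Now $|h(p)|\to1$, and $h/|h|$ has degree $\pm1$ on the spheres $|p|=t\in(r,1)$. Hence $\Pi(p)=0$ for some $p$. Put $\varphi=\varphi_p$ and $F=h\circ\varphi$ in $\B$.

\emph{Estimates.} Let $Ax$ be the component of degree one of the trace of $F$, and let $z=F-Ax$. The trace of $z$ contains only harmonics of degree at least $2$. Therefore
\[
\int_\B|Dz|^2d\mu\ge2\int_\Sp|z|^2d\nu,\qquad\int_\B\langle A,Dz\rangle\,d\mu=0,\qquad|A|^2+\int_\Sp|z|^2d\nu=1 .
\]
Together with \eqref{total} and H\"older's inequality, this gives
\begin{equation}\label{steklov}
1+\frac12\int_\B|Dz|^2d\mu\le\int_\B|DF|^2d\mu\le(1+3X)^{2/n}\le1+\frac{6X}n .
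\end{equation}
Thus $\int_\B\|Dz\|^2d\mu\le12X$ and $\int_\Sp|z|^2d\nu\le6X/n$. Integrating the divergence of $|z|^2x$ we also get $(n-1)\int_\B|z|^2d\mu\le18X$.

On $\Sp$ we have $\big||Ax|-1\big|\le|z|$ and $|Ax|\le\sqrt n$. So the matrix $M=A^*A-I$ satisfies
\[
\frac{2\|M\|^2+(\Tr M)^2}{n(n+2)}=\int_\Sp(|Ax|^2-1)^2d\nu\le4n\int_\Sp|z|^2d\nu\le24X .
\]
By the polar decomposition, $\|A-O\|\le\|M\|$ for an orthogonal matrix $O$. Replacing $\varphi$ by $\varphi\circ O^{-1}$ we obtain \eqref{close}.

The function $\Theta(y)=y-1-\frac n2(y^{2/n}-1)$ is nonnegative on $[0,\infty)$, and $\Theta'\ge1/2$ for $y\ge8$. Hence $y\le8+2\Theta(y)$. By \eqref{total} and the first inequality in \eqref{steklov}, $\int_\B\Theta(|DF|^n)\,d\mu\le3X$. This proves \eqref{sets}.
\end{proof}

From \eqref{close}, \eqref{sets} and Chebyshev's inequality we get, with an absolute constant $C_1$,
\begin{equation}\label{bad}
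\int_{\{|F-x|\ge t\}}\big(1+|DF|^n\big)\,d\mu\le C_1n^2t^{-2}X,\qquad0<t\le1 .
\end{equation}

The second lemma is a Caccioppoli inequality with exponential weights, in the spirit of Agmon \cite{Ag}. What matters is that the gain is exponential in the dimension.

\begin{lemma}\label{decay}
Let $K\ge1$, $0<\tau,\beta<1$ and $\gamma=\beta^2\tau^2/(2K^2)$, and suppose that $e^{\gamma n}\ge2$. Let $V$ be an open subset of a ball of radius $\ell$. Let $f\in\W^{1,n}(V,\R^n)$ be $n$-harmonic, with $|f-y|\le K$ for some $y\in\R^n$. For $k>0$ put
\[
G=\{x\in V:|f(x)-y|>k\},\qquad G'=\{x\in G:\dist(x,\partial V)\ge\tau\ell\}.
\]
Then
\[
\int_{G'}|Df|^n\,d\mu\le4e^{-\gamma n}\int_G|Df|^n\,d\mu+2(2\beta)^n .
\]
\end{lemma}

\begin{proof}
By scaling we may take $\ell=1$, so that $\mu(V)\le1$. Put $g=|Df|$, $v=|f-y|^2/2$, $\lambda=2\gamma/K^2$ and
\[
\eta(x)=\exp\big(n\gamma\min\{1,\dist(x,\partial V)/\tau\}\big)-1 .
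\]
Let $\chi$ be a nondecreasing Lipschitz function with values in $[0,1]$. Test \eqref{nharm} with $\eta^2\chi(v)e^{n\lambda v}(f-y)$, which belongs to $\W^{1,n}_0(V,\R^n)$. The term containing $\chi'$ is nonnegative, so
\[
\int_V\chi(v)e^{n\lambda v}g^{n-2}\big(n\eta^2g^2+n\lambda\eta^2|\nabla v|^2+2\eta\langle\nabla\eta,\nabla v\rangle\big)\,d\mu\le0 .
\]
Complete the square, and let $\chi(v)$ increase to the indicator function of $G$. Since $|\nabla\eta|^2\le2n^2\gamma^2\tau^{-2}(\eta^2+1)$, we get
\[
\int_Ge^{n\lambda v}\eta^2g^n\,d\mu\le\frac1{n^2\lambda}\int_Ge^{n\lambda v}|\nabla\eta|^2g^{n-2}d\mu\le\frac12\int_Ge^{n\lambda v}(\eta^2+1)\beta^2g^{n-2}d\mu .
\]
Now use $\beta^2g^{n-2}\le g^n+\beta^n$ and absorb the term with $\eta^2g^n$. We have $0\le\lambda v\le\gamma$, and on $G'$ the function $\eta$ equals its upper bound $\eta_1=e^{\gamma n}-1$. Hence
\[
\eta_1^2\int_{G'}g^n\,d\mu\le e^{\gamma n}\Big(\int_Gg^n\,d\mu+(\eta_1^2+1)\beta^n\Big).
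\]
It remains to note that $\eta_1\ge e^{\gamma n}/2\ge1$ and $e^\gamma\le2$.
\end{proof}

\section{Proof of Theorem \ref{main1}}

We first estimate the defect from above and from below.

\begin{lemma}\label{upper}
Let $0<r_*<r$ and $t>0$. There is a constant $C=C(r,r_*,t)$ such that in every dimension $n\ge3$ some smooth orientation preserving diffeomorphism $h\in\Hh(r,r_*)$ of the closed annuli satisfies
\[
\X[h]\le Cn(r_*+t)^{n}.
\]
\end{lemma}

\begin{proof}
Write $x=(x',x_n)$. Choose an orientation preserving M\"obius automorphism $T$ of $\B$ which maps $B(0,r)$ onto a ball $B(\alpha e_n,r_*)$ with $\alpha>0$. By \eqref{mob}, $\alpha$ does not depend on $n$.

In the $(p,q)$-plane consider the convex hull of the two closed discs of radius $r_*$ centred at $(0,0)$ and $(0,\alpha)$. It is a compact subset of the open unit disc. Take a smooth function $\chi(p,q)$, even in $p$, which equals $1$ on this hull and has compact support in $\{p^2+q^2<1,\ |p|<r_*+t\}$. Let $\Psi$ be the flow of the vector field $-\chi(|x'|,x_n)e_n$ at time $\alpha$.

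Then $\Psi$ is a diffeomorphism of $\overline\B$ which maps $B(\alpha e_n,r_*)$ onto $B(0,r_*)$. It is the identity outside the cylinder $\mathcal C=\{|x'|<r_*+t,\ |x_n|<1\}$. It has the form $\Psi(x)=(x',\psi(|x'|,x_n))$, where $\psi$ does not depend on $n$. With $K=\sup|\nabla\psi|^2$ we have
\[
|D\Psi|^n=\Big(\frac{n-1+|\nabla\psi|^2}n\Big)^{n/2}\le e^{K/2}.
\]
The ball $\B$ contains the double cone over its equatorial section, so $\mu(\mathcal C)\le n(r_*+t)^{n-1}$. The mapping $h=\Psi\circ T$ satisfies $\X[h]\le e^{K/2}\mu(\mathcal C)$.
\end{proof}

\begin{lemma}\label{lower}
Let $0<s_1\le s_2<r$. There are $c,\theta>0$ and $n_0$, depending only on $r,s_1,s_2$, such that for $n\ge n_0$, $r_*\in[s_1,s_2]$ and $h\in\Hh(r,r_*)$
\begin{equation}\label{low}
\X[h]\ge c\,n\,r_*^n .
\end{equation}
If in addition $h$ is $n$-harmonic, then $\X[h]\ge(r_*+\theta)^n$.
\end{lemma}

\begin{proof}
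Put
\[
d=\frac{r-s_2}2,\qquad\varepsilon=\min\Big\{\frac{d^2}{40},\frac{(1-r)^2}6,\frac{s_1}2\Big\}.
\]
Throughout the proof $n$ is large in terms of $r,s_1,s_2$. We may assume that $X=\X[h]\le(r_*+\varepsilon)^n$, since otherwise both assertions hold. Let $F$ and $D=B(a,\delta)$ be given by Lemma~\ref{balance}.

\smallskip
\noindent$\bullet$ \textbf{The hole is not centred.} At a point of $D$ either $|x|\le r_*+\varepsilon$ or $|F-x|\ge\varepsilon$. By \eqref{bad},
\[
\delta^n=\mu(D)\le(1+C_1n^2\varepsilon^{-2})(r_*+\varepsilon)^n .
\]
Hence $\delta\le r_*+2\varepsilon$, and $|a|\ge d$ by \eqref{mob2}. Also by \eqref{mob2}, the shell
\[
U=\{x:\delta<|x-a|<(1+3\varepsilon)\delta\}
\]
lies in $\Omega$. Put $\mathbf e=a/|a|$ and $\Phi=F/|F|$, and define
\[
Z=\{x:(1+\varepsilon)\delta\le|x-a|\le(1+2\varepsilon)\delta,\ |\langle\Phi(x),\mathbf e\rangle|\le\varepsilon\}.
\]

\smallskip
\noindent$\bullet$ \textbf{The set $Z$ carries much energy.} Let $\Sigma_t=\{|x-a|=t\}$, where $1+\varepsilon\le t/\delta\le1+2\varepsilon$. The mapping $\Phi:\Sigma_t\to\Sp$ has degree $\pm1$, so it is onto. Thus $\Phi(Z\cap\Sigma_t)$ is the band $\{\xi\in\Sp:|\langle\xi,\mathbf e\rangle|\le\varepsilon\}$. This band has area at least $\omega/2$, because the mean of $\langle\xi,\mathbf e\rangle^2$ over $\Sp$ is $1/n$.

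For almost every $t$ the restriction of $\Phi$ belongs to $\W^{1,n}(\Sigma_t)$. Since $n>\dim\Sigma_t$, the area formula applies to it \cite{MM}. The absolute value of its Jacobian is at most
\[
\Big(\frac{\|DF\|^2}{(n-1)|F|^2}\Big)^{\frac{n-1}2}\le2\Big(\frac{|DF|}{|F|}\Big)^{n-1}.
\]
Hence $\int_{Z\cap\Sigma_t}(|DF|/|F|)^{n-1}\ge\omega/4$. H\"older's inequality gives
\[
\int_{Z\cap\Sigma_t}\frac{|DF|^n}{|F|^n}\ge\Big(\frac\omega4\Big)^{\frac n{n-1}}(\omega t^{n-1})^{-\frac1{n-1}}\ge\frac\omega{8t}.
\]
Integrating in $t$ and recalling that $\omega=n|\B|$, we obtain
\begin{equation}\label{ridge}
\int_Z\frac{|DF|^n}{|F|^n}\,d\mu\ge\frac n8\log\frac{1+2\varepsilon}{1+\varepsilon}\ge\frac{\varepsilon n}{16}.
\end{equation}

\smallskip
\noindent$\bullet$ \textbf{On $Z$ the mapping is far from the identity.} Put $L=2/\varepsilon$ and consider the three pairs
\[
(y,k)=(0,r_*),\qquad(L\mathbf e,L-\varepsilon),\qquad(-L\mathbf e,L-\varepsilon).
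\]
We claim that for every $x\in Z$ one of these pairs satisfies
\begin{equation}\label{sep}
|x-y|\le k-\varepsilon/2,\qquad|F(x)-y|\ge k .
\end{equation}
Suppose first that $|\langle x,\mathbf e\rangle|\le2\varepsilon$. Since $|x-a|\le r_*+5\varepsilon$ and $d^2\ge40\varepsilon$,
\[
|x|^2=|x-a|^2-|a|^2+2\langle x,a\rangle\le(r_*+5\varepsilon)^2-d^2+4\varepsilon\le(r_*-\varepsilon)^2 .
\]
As $|F(x)|>r_*$, the first pair works. Suppose next that $\langle x,\mathbf e\rangle>2\varepsilon$. Then $|x-L\mathbf e|^2\le L^2-7\le(L-3\varepsilon/2)^2$, while $|F(x)-L\mathbf e|\ge L-\langle F(x),\mathbf e\rangle\ge L-\varepsilon$. So the second pair works. The remaining case is symmetric.

\smallskip
\noindent$\bullet$ \textbf{Proof of \eqref{low}.} By \eqref{sep}, $|F-x|\ge\varepsilon/2$ on $Z$. So \eqref{bad} gives
\[
\mu(F(Z))\le\int_Z|DF|^n\,d\mu\le4C_1n^2\varepsilon^{-2}X .
\]
Among the subsets of $\{|y|>r_*\}$ of a given measure, the integral of $|y|^{-n}$ is largest on an annulus $A(r_*,s)$. With $Y=X/r_*^n$ this yields
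\[
\int_Z\frac{|J_F|}{|F|^n}\,d\mu=\int_{F(Z)}\frac{d\mu(y)}{|y|^n}\le\log\Big(1+\frac{\mu(F(Z))}{r_*^n}\Big)\le\log(1+4C_1n^2\varepsilon^{-2}Y).
\]
Further, $\int_Z(|DF|^n-|J_F|)|F|^{-n}d\mu\le Y$. Comparing with \eqref{ridge} we find
\[
\frac{\varepsilon n}{16}\le Y+\log(1+4C_1n^2\varepsilon^{-2}Y).
\]
For large $n$ this forces $Y\ge\varepsilon n/32$.

\smallskip
\noindent$\bullet$ \textbf{The $n$-harmonic case.} Now $F$ is $n$-harmonic in $\Omega$. For each of the three pairs $(y,k)$ we apply Lemma~\ref{decay} on
\[
V=\{x\in U:|x-y|<k-\varepsilon/4\},
\]
with the level $k-\varepsilon/8$ in place of $k$, and with
\[
\ell=2\delta,\qquad\tau=\varepsilon/8,\qquad K=L+1,\qquad\beta=s_1/4 .
\]
The resulting $\gamma$ depends only on $r,s_1,s_2$. On the set $G$ we have $|F-x|\ge\varepsilon/8$, so its energy is bounded by \eqref{bad}. A point of $Z$ which satisfies \eqref{sep} lies in $G$, and its distance from $\partial V$ is at least $\min\{\varepsilon\delta,\varepsilon/4\}\ge\tau\ell$. Hence the three sets $G'$ cover $Z$. By \eqref{ridge},
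\[
\frac{\varepsilon n}{16}\,r_*^n\le\int_Z|DF|^n\,d\mu\le768\,C_1n^2\varepsilon^{-2}e^{-\gamma n}X+6\Big(\frac{r_*}2\Big)^n .
\]
So $X\ge(e^{\gamma/2}r_*)^n$ for large $n$, and we may take $\theta=\min\{\varepsilon,\gamma s_1/2\}$.
\end{proof}

\noindent$\clubsuit$ \textbf{Proof of a).}
Write $E(s)=E_n(r,s)$ and $X(s)=X_n(r,s)$. The function $E$ is locally Lipschitz on $(0,1)$. Indeed, the radial mapping of $A(s,1)$ onto $A(s',1)$ which is affine in the radius has Lipschitz constant $1+O(|s-s'|)$, locally uniformly in $s$.

We claim that for $h\in\Hh(r,s)$ and $s<s'<1$
\begin{equation}\label{push}
E(s')\le\E[h]+\Big(\Big(\frac{s'}s\Big)^n-1\Big)\int_{\{|h|\le s'\}}|Dh|^n\,d\mu .
\end{equation}
Take $s''\in(s',1)$. Let $\zeta$ be the increasing affine function from $[s,s'']$ onto $[s',s'']$, extended by the identity to $[s'',1]$. On $[s,s'']$ we have $0<\zeta'\le1$ and $\zeta(t)/t\le s'/s$. So the mapping $\zeta(|h|)h/|h|$ belongs to $\Hh(r,s')$. Its energy density is at most $(s'/s)^n|Dh|^n$ where $|h|<s''$, and it equals $|Dh|^n$ elsewhere. Letting $s''\downarrow s'$ we obtain \eqref{push}.

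Let $s$ be a point of differentiability of $E$. We draw two conclusions from \eqref{push}. First, the integral in \eqref{push} is at most $\X[h]+(s')^n-s^n$. Taking the infimum over $h$ and letting $s'\downarrow s$, we get
\begin{equation}\label{der1}
E'(s)\le\frac nsX(s).
\end{equation}
Second, suppose that $h\in\Hh(r,s)$ is a minimizer. Since $|h|>s$ everywhere in $\A$, the integral in \eqref{push} tends to $0$ as $s'\downarrow s$. Hence
\begin{equation}\label{der2}
E'(s)\le0\qquad\text{if }s\in M_n(r).
\end{equation}

Fix an interval $\mathcal I=[s_1,s_2]\subset(0,r)$, and let $N_n$ be the set of those $s\in\mathcal I$ at which $E'(s)$ exists and is nonpositive. By \eqref{der2}, $N_n$ contains $M_n(r)\cap\mathcal I$ up to a null set. By \eqref{defect} and \eqref{low}, for large $n$ and $s\in\mathcal I$,
\begin{equation}\label{EX}
0<\Big(1-\frac1{cn}\Big)X(s)\le X(s)-s^n=E(s)-1\le X(s).
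\end{equation}
Thus $\log(E-1)$ is Lipschitz on $\mathcal I$. Integrating its derivative and using \eqref{der1}, we obtain
\[
\frac1n\log\frac{E(s_2)-1}{E(s_1)-1}\le\Big(1-\frac1{cn}\Big)^{-1}\int_{\mathcal I\setminus N_n}\frac{ds}s .
\]
Lemmas~\ref{upper} and \ref{lower} show that $X(s)^{1/n}\to s$ for every $s\in(0,r)$. By \eqref{EX}, the left-hand side therefore tends to $\log(s_2/s_1)=\int_{\mathcal I}ds/s$. Hence $\int_{N_n}ds/s\to0$. Since $\mathcal I$ is an arbitrary compact subinterval of $(0,r)$, part a) follows.

\medskip
\noindent$\clubsuit$ \textbf{Proof of b).}
We have just noted \eqref{rate}, and \eqref{gap} is the second assertion of Lemma~\ref{lower}. A minimizer among diffeomorphisms, or among locally quasiconformal homeomorphisms, is $n$-harmonic by Lemma~\ref{EL}. So its defect is at least $(r_*+\theta)^n$. For large $n$ the diffeomorphism of Lemma~\ref{upper}, with $t=\theta/2$, has a smaller defect. This is a contradiction. \qed

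\begin{remark}
The proof shows how minimizing sequences degenerate. Suppose that $E'(r_*)>0$, and let $h_j\in\Hh(r,r_*)$ be a minimizing sequence. By \eqref{push}, for every $s>r_*$
\[
\liminf_{j\to\infty}\int_{\{|h_j|\le s\}}|Dh_j|^n\,d\mu\ge\frac{r_*}nE'(r_*)>0 .
\]
So a definite amount of energy is pressed onto the inner boundary of the target. This is the counterpart, for thick targets, of the hammering found in \cite{AIM,IO} for thin ones.
\end{remark}

\section{Proof of Theorem \ref{main2}}

In this section $n$ is fixed. The constants $c,C>0$ and those in the symbol $O(\cdot)$ depend only on $n$, and $r$ is small in terms of $n$. Integrals written without $d\mu$ are taken with respect to the ordinary volume or area, and $\|\cdot\|_\Sp$ is the norm of $L^2(\Sp)$.

Let $h\in\Hh(r,r_*)$ satisfy $\E[h]\le\E[h_\circ]$. We must show that $h=Oh_\circ$. By \eqref{rad2} we have $\X[h]\le Cr^n$. Let $F$, $A$, $F_2$, $D=B(a,\delta)$ and $\Omega$ be as in Lemma~\ref{balance}. By \eqref{close}, $\|A-I\|\le1/2$. We will see that moving the hole to $a$ saves at most $Cr^n|a|^2$, while it costs at least $cr^{n-2}|a|^2$.

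\medskip
\noindent$\bullet$ \textbf{The hole is near the origin.}
Suppose that $a\ne0$, and put $\ell=1-|a|$ and $T=\log(4/r)$. By \eqref{mob},
\[
\ell\le1-|a|^2=\delta(r+r^{-1}-\delta)\le2\delta/r .
\]
A ray from $a$ whose direction makes an angle of at most $\pi/3$ with $a$ meets $\Sp$ within the distance $2\ell$. Along such a ray $|F|$ passes from $r_*\le1/2$, at the distance $\delta$, to $1$. Since $\log(2\ell/\delta)\le T$, H\"older's inequality on these rays and \eqref{sets} give
\[
cT^{1-n}\le\int_{\B\cap B(a,2\ell)}|DF|^n\,d\mu\le8(2\ell)^n+Cr^n .
\]
Hence $\ell\ge c/T$, and so $\delta\ge cr/T$. On $D$ we have $|F-x|\ge|a|-2r$. By \eqref{close} and the Sobolev inequality,
\[
(|a|-2r)_+^2\,\delta^{n-2}\le C\|F-x\|^2_{L^{2n/(n-2)}(\B)}\le Cr^n .
\]
Thus $|a|\le CrT^{(n-2)/2}$, which tends to $0$ with $r$.

Equation \eqref{mob} reads $(1-\delta/r)(1-r^2\cdot\delta/r)=|a|^2$. So for small $a$ the ratio $\delta/r$ is a smooth function of $|a|^2$, with derivatives bounded uniformly in $r$, and
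\begin{equation}\label{delta}
\delta/r=1+O(|a|^2).
\end{equation}

\medskip
\noindent$\bullet$ \textbf{A comparison mapping.}
We carry the radial solution over to the displaced hole, and put
\[
k(x)=\frac\delta r\,h_\circ\Big(\frac r\delta(x-a)\Big)=P\Big(\frac r\delta|x-a|\Big)(x-a),\qquad w=\|Dk\|^{n-2}.
\]
Then $\Div(w\,Dk)=0$ in $\Omega$, and $c\le w\le C$ by \eqref{rad1}. Let $p$ and $\sigma$ be the values of $\|Dh_\circ\|^{n-2}\dot H$ at $|x|=r$ and $|x|=1$ respectively. Both lie between $c$ and $C$. By \eqref{rad2}, $w=\sigma+O(r^n)$ on $A(1/2,1)$.

Let $\partial_N$ denote the derivative along the outer normal of a ball. On $\partial D$ we have $|k|=\delta r_*/r$ and
\begin{equation}\label{robin}
w\,\partial_Nk=\lambda k,\qquad\lambda=\frac{pr}{\delta r_*}\ge\frac c\delta .
\end{equation}
On $\Sp$ define $k_1,k_2,k_3$ by
\begin{equation}\label{outer}
k=x-a+k_1,\qquad w\,\partial_Nk=\sigma x+k_2,\qquad k_3=k_2-\sigma k_1 .
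\end{equation}
Regard these as functions of $x\in\Sp$ and of the small parameter $a$. They vanish for $a=0$. By \eqref{rad2}, their first two derivatives in $a$ are $O(r^n)$. They also satisfy $k_j(-x,a)=-k_j(x,-a)$. Taylor's formula gives
\begin{equation}\label{parity}
k_j(x,a)=O(r^n|a|),\qquad k_j(x,a)-k_j(-x,a)=O(r^n|a|^2).
\end{equation}
In particular, the integral of $k_j$ against a bounded odd function on $\Sp$ is $O(r^n|a|^2)$.

\medskip
\noindent$\bullet$ \textbf{Reduction to a quadratic form.}
For $f,g\in\W^{1,2}(\Omega,\R^n)$ put
\[
\Q(f,g)=\int_\Omega w\langle Df,Dg\rangle+\lambda\int_{\partial D}\langle f,g\rangle-\sigma\int_\Sp\langle f,g\rangle,\qquad\Q[f]=\Q(f,f).
\]
Young's inequality gives $\|DF\|^n\ge\frac n2w\|DF\|^2-\frac{n-2}2\|Dk\|^n$. Since $|F|=1$ on $\Sp$ and $|F|=r_*$ on $\partial D$, it follows that
\[
\int_\Omega\|DF\|^n\ge\frac n2\Q[F]+\frac n2\,\omega\big(\sigma-p\,r_*r\,\delta^{n-2}\big)-\frac{n-2}2\int_\Omega\|Dk\|^n .
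\]
By the divergence theorem and \eqref{robin}--\eqref{parity},
\[
\int_\Omega\|Dk\|^n=\int_\Sp\langle\sigma x+k_2,x-a+k_1\rangle-\lambda\int_{\partial D}|k|^2=\omega\Big(\sigma-\frac{p\,r_*\delta^n}r\Big)+O(r^n|a|^2).
\]
For $a=0$ this computation gives $\int_\A\|Dh_\circ\|^n=\omega(\sigma-p\,r_*r^{n-1})$. Using \eqref{delta} and $r_*\le r$, we arrive at
\begin{equation}\label{reduce}
0\ge\int_\A\|Dh\|^n-\int_\A\|Dh_\circ\|^n\ge\frac n2\Q[F]-Cr^n|a|^2 .
\end{equation}

\medskip
\noindent$\bullet$ \textbf{A lower bound for the form.}
Let $z\in\W^{1,2}(\Omega,\R^n)$. Write its trace on $\Sp$ as $z_0+z_1+z_2$, where $z_0$ is constant, $z_1$ has degree one and $z_2$ contains the higher harmonics. We claim that
\begin{equation}\label{coerc}
\Q[z]\ge c\int_\Omega\|Dz\|^2+(c\,r^{n-2}-\sigma\omega)|z_0|^2-\sigma\|z_1\|_\Sp^2+\frac\sigma5\|z_2\|_\Sp^2 .
\end{equation}
Consider the functions on $A(1/2,1)$ whose outer trace is a given spherical harmonic of degree $j$ and norm $1$. By separation of variables, their least Dirichlet integral is
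\[
\frac{j(1-q)}{1+jq/(j+n-2)},\qquad q=2^{-(2j+n-2)}.
\]
For $j\ge2$ this is at least $62/33$. Since $w\ge0.99\,\sigma$ on $A(1/2,1)$, we get
\begin{equation}\label{co1}
\frac23\int_\Omega w\|Dz\|^2\ge\frac65\,\sigma\|z_2\|_\Sp^2 .
\end{equation}
Next let $\bar z(t)$ be the mean of $z$ over the sphere $|x-a|=t$. The Cauchy--Schwarz inequality gives
\[
|\bar z(\delta)|^2\le C\delta^{1-n}\int_{\partial D}|z|^2,\qquad|\bar z(3/4)-\bar z(\delta)|^2\le C\delta^{2-n}\int_\Omega\|Dz\|^2 .
\]
The Poincar\'e and trace inequalities on $A(1/2,1)$ give $|z_0-\bar z(3/4)|^2\le C\int_\Omega\|Dz\|^2$. In view of \eqref{robin} and \eqref{delta},
\begin{equation}\label{co2}
\frac16\int_\Omega w\|Dz\|^2+\lambda\int_{\partial D}|z|^2\ge c\,r^{n-2}|z_0|^2 .
\end{equation}
Inequalities \eqref{co1} and \eqref{co2} prove \eqref{coerc}.

\medskip
\noindent$\bullet$ \textbf{Conclusion.}
Take $z=F-Ak$. On $\Sp$ we have $z=Aa-Ak_1+F_2$. By \eqref{parity},
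\[
|z_0-Aa|+\|z_1\|_\Sp+\|z_2-F_2\|_\Sp\le Cr^n|a| .
\]
So \eqref{coerc} gives
\begin{equation}\label{Qz}
\Q[z]\ge c\int_\Omega\|Dz\|^2+(c\,r^{n-2}-\sigma\omega)|Aa|^2+\frac\sigma{10}\|F_2\|_\Sp^2-Cr^n|a|^2 .
\end{equation}
All the components of $k$ satisfy the same linear equation in $\Omega$ and the same condition \eqref{robin} on $\partial D$. Hence so do the components of $Ak$. Integrating by parts and using \eqref{outer}, we find $\Q(Ak,g)=\int_\Sp\langle\sigma Aa+Ak_3,g\rangle$ for every $g$. By \eqref{parity} it follows that
\[
\begin{split}
\Q[F]-\Q[z]=\Q(Ak,2F-Ak)&=\int_\Sp\langle\sigma Aa+Ak_3,\ Ax+Aa-Ak_1+2F_2\rangle\\
&\ge\sigma\omega|Aa|^2-Cr^n|a|^2-Cr^n|a|\,\|F_2\|_\Sp .
\end{split}
\]
Add this to \eqref{Qz}. The terms $\sigma\omega|Aa|^2$ cancel, and the last term is absorbed by Young's inequality. Since $|Aa|\ge|a|/2$, inequality \eqref{reduce} becomes
\[
0\ge c\int_\Omega\|Dz\|^2+(c\,r^{n-2}-Cr^n)|a|^2 .
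\]
For small $r$ this forces $a=0$ and $Dz=0$. Then $\varphi$ is an orthogonal transformation, $k=h_\circ$, and $z=z_0=0$. Thus $F=Ah_\circ$ in $\A$. As $|Ax|=|F|=1$ on $\Sp$, the matrix $A$ is orthogonal. Therefore $h=Oh_\circ$ with $O=A\varphi^{-1}$. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
After composing with a M\"obius automorphism of $\A$, it is enough to consider competitors which preserve the order of the boundary components and have integrable inner distortion. The first assertion follows from \eqref{dist} and Theorem~\ref{main2}.

For the second, note that the inverses of these competitors form a subclass of $\Hh(r,r_*)$. These subclasses contain the diffeomorphisms of Lemma~\ref{upper}, and they are carried into each other by increasing radial bi-Lipschitz mappings of the target. Lemma~\ref{lower} applies to all their members. Nothing else was used in the proof of Theorem~\ref{main1}~a), so that proof applies to the infimum over the subclass.
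\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Math. Notes 29, Princeton Univ. Press, 1982.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Deformations of annuli with smallest mean distortion}, Arch. Ration. Mech. Anal. \textbf{195} (2010), 899--921.

\bibitem{DLLM} B. Deng, J. Li, Y. Liu and X.-N. Ma, \emph{The higher-dimensional Nitsche conjecture: sharp bounds and rigidity}, arXiv:2608.27303.

\bibitem{FZ} D. Faraco and X. Zhong, \emph{Geometric rigidity of conformal matrices}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4} (2005), 557--585.

\bibitem{HK} S. Hencl and P. Koskela, \emph{Lectures on mappings of finite distortion}, Lecture Notes in Math. 2096, Springer, 2014.

\bibitem{He} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

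\bibitem{IKKO} T. Iwaniec, N.-T. Koh, L. V. Kovalev and J. Onninen, \emph{Existence of energy-minimal diffeomorphisms between doubly connected domains}, Invent. Math. \textbf{186} (2011), 667--707.

\bibitem{IKO} T. Iwaniec, L. V. Kovalev and J. Onninen, \emph{The Nitsche conjecture}, J. Amer. Math. Soc. \textbf{24} (2011), 345--373.

\bibitem{IO} T. Iwaniec and J. Onninen, \emph{$n$-Harmonic mappings between annuli: the art of integrating free Lagrangians}, Mem. Amer. Math. Soc. \textbf{218} (2012), no. 1023; arXiv:1102.0959.

\bibitem{K14} D. Kalaj, \emph{Energy-minimal diffeomorphisms between doubly connected Riemann surfaces}, Calc. Var. Partial Differential Equations \textbf{51} (2014), 465--494.

\bibitem{K19} D. Kalaj, \emph{$(n,\rho)$-harmonic mappings and energy minimal deformations between annuli}, Calc. Var. Partial Differential Equations \textbf{58} (2019); arXiv:1703.06639.

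\bibitem{LZ} S. Luckhaus and K. Zemas, \emph{Rigidity estimates for isometric and conformal maps from $\mathbb S^{n-1}$ to $\mathbb R^n$}, Invent. Math. \textbf{230} (2022), 375--461.

\bibitem{MM} M. Marcus and V. J. Mizel, \emph{Transformations by functions in Sobolev spaces and lower semicontinuity for parametric variational problems}, Bull. Amer. Math. Soc. \textbf{79} (1973), 790--795.

\bibitem{MMR} D. Martino, K. Mazowiecka and R. Rodiac, \emph{Min-max $n$-harmonic maps of degree $1$ with free-boundary into $\mathbb S^{n-1}$ in almost round balls}, arXiv:2605.28668.

\bibitem{N} J. C. C. Nitsche, \emph{On the module of doubly-connected regions under harmonic mappings}, Amer. Math. Monthly \textbf{69} (1962), 781--782.

\end{thebibliography}

\end{document}
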